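\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem*{theorem}{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{GCP}{General cancellation problem}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}

\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\ak}{AK}
\DeclareMathOperator{\st}{ST}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\K}{\mathbf{k}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\f}{\varphi}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\PQ}{\mathcal{P}}

\begin{document}
\title{On cancellation with an arbitrary factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We work over an algebraically closed field $\K$. Let $A$ be an affine
domain which has no nontrivial locally finite higher derivation, or has
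dimension 1 and is not $\K[x]$, or (in characteristic 0) has a smooth
locus of nonnegative logarithmic Kodaira dimension. We show that
$\K[x^{\pm1}]$ is the only obstruction to cancellation in tensor products
involving $A$. If $A\otimes B\cong A'\otimes B$, where $A'$ is affine and
$B$ is any domain of finite transcendence degree, then
$A[x^{\pm1}]\cong A'[x^{\pm1}]$, and $A'$ is one of finitely many explicit
Veronese subrings of $A$. We also determine exactly when $A$ can itself be
cancelled, and prove unique tensor factorization in that case. It follows
that an affine curve is determined by its product with any given variety,
which answers a question of A.~Crachiola and L.~Makar-Limanov.
\end{abstract}

\section{Introduction}

Throughout, $\K$ is an algebraically closed field of any characteristic.
Rings are commutative $\K$-algebras, and homomorphisms, tensor products and
transcendence degrees are taken over $\K$. An affine domain is a finitely
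generated domain, and varieties are irreducible. Our subject is the

\begin{GCP}
Let $A$ and $A'$ be affine domains such that $A\otimes B\cong A'\otimes B$
for some domain $B$. How are $A$ and $A'$ related?
\end{GCP}

When $B$ is a polynomial ring this is Zariski's problem. In that case
$A\cong A'$ if $A$ has dimension 1, by S.~Abhyankar, P.~Eakin, and
W.~Heinzer~\cite{AEH}. The same holds if $A$ has no nontrivial locally
finite higher derivation, by M.~Miyanishi and Y.~Nakai~\cite{MN}, or has
nonnegative logarithmic Kodaira dimension, by S.~Iitaka and
T.~Fujita~\cite{IF}. In general it fails~\cite{Dan}, even when $A$ is a
polynomial ring~\cite{Gupta,OAI}. When $B=\K[x^{\pm1}]$, cancellation holds
for curves~\cite{Freu}, but A.~Dubouloz~\cite{Dtori} found counterexamples
of nonnegative logarithmic Kodaira dimension in all higher dimensions.
Dubouloz and P.-M.~Poloni~\cite{DP} then gave a general way of building
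such examples from $\Gm$-actions.

The main method behind the positive results is to exploit a contrast
between the factors: $\Spec B$ is covered by lines and $\Spec A$ is not, so
an isomorphism must carry $A$ onto $A'$. An arbitrary $B$ offers no such
contrast. A.~Crachiola and L.~Makar-Limanov~\cite{CML} posed the problem
for arbitrary $B$ and solved it for curves when $\ak(B)=\K$, where
$\ak(B)$ is the ring of invariants of all additive group actions. They left
open the case of a rigid $B$, that is, $\ak(B)=B$. Other results which
allow a general factor concern the affine plane~\cite{Fuj79}, complete
varieties~\cite{Fuj81,Horst}, analytic germs~\cite{HM} and, most recently,
positively graded isolated singularities~\cite{HU}.

We solve the problem, in every dimension and for every $B$ of finite
transcendence degree, under each of the three classical hypotheses on $A$.
In Section~2 we define a class of \emph{stiff\/} domains. It is closed
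under tensor products, and it contains an affine domain $A$, with spectrum
$X$, in each of the following cases.
\begin{enumerate}
\item[(1)] $A$ has no nontrivial locally finite higher derivation. That
is, the inclusion is the only homomorphism $A\to A[t]$ which is the
identity modulo $t$. This holds whenever $X$ is not
$\mathbf{A}^1$-uniruled.
\item[(2)] $\ch\K=0$ and the smooth locus $X_{\reg}$ has logarithmic
Kodaira dimension $\bar\kappa(X_{\reg})\geq0$.
\item[(3)] $X$ is a curve other than $\mathbf{A}^1$.
\end{enumerate}

\begin{theorem}
Let $A$ and $A'$ be affine domains and let $B$ be a domain of finite
transcendence degree with $A\otimes B\cong A'\otimes B$. If one of $A$,
$A'$, $B$ is a stiff affine domain, then
\[
A[x^{\pm1}]\cong A'[x^{\pm1}].
\]
If moreover the units of that stiff domain are fixed by all its
$\Gm$-actions, then $A\cong A'$.
\end{theorem}

The full statement, in Section~3, lists all the domains $A'$ that can occur
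for a stiff $A$. Thus counterexamples of the kind found by Dubouloz and
Poloni are the only ones, no matter which factor $B$ is used. It also
includes a unique factorization theorem.

The proof compares two product decompositions of one space. If a stiff
variety $X$ is a factor in the first, then the second gives a family of
endomorphisms of $X$. We show that this family lies in a torus $T$ acting
on $X$. It follows that the prime factors of the quotient functor $X/T$
have well defined multiplicities in any space, stiff or not, and these can
be counted. The closest earlier argument is A.~Perepechko's
proof~\cite{Per} that, in characteristic 0, the neutral component of the
automorphism group of a rigid affine variety is a torus. Like him, we
expand a family at the infinite points of a curve and correct its poles by
elements of the torus. Our maps, however, are not known in advance to be
invertible, and rigidity is not enough for our theorem (Remark~2 in
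Section~3). In short, where there are no lines, only tori obstruct
cancellation.

\section{Lines and stiff domains}

Since $\K$ is algebraically closed, a tensor product of domains is a
domain. Let $A$ be a domain, not necessarily affine, and put $X=\Spec A$
and $K=\Frac A$. A \emph{point\/} of $X$ with values in a ring $S$ is a
homomorphism $A\to S$, and $X(S)$ is the set of these points. We write
$\eta$ for the inclusion $A\to K$.

Call a point $x:A\to S$ \emph{nonsingular\/} if $\Omega_{A/\K}$ is flat at
$x^{-1}(\mathfrak{p})$ for every prime $\mathfrak{p}$ of $S$. If $A$ is
affine and $J$ is the ideal of the singular locus, this says that $x$ is a
point of $X_{\reg}$, or equivalently that $x(J)S=S$. An embedding into a
field is nonsingular, and a nonsingular point remains so after composition
with any homomorphism $S\to S'$. Also,
\begin{equation}\label{E:ns}
\text{a point $(x,y)$ of $X\times Y$ is nonsingular if and only if $x$ and
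$y$ are.}
\end{equation}
This follows from
$\Omega_{A\otimes B}=(\Omega_A\otimes B)\oplus(A\otimes\Omega_B)$ by
faithfully flat descent on local rings.

Call a field extension $L/K$ \emph{split\/} if some valuation ring $V$ of
$L$ contains $K$ and has $K$ as its residue field. A tower of split
extensions is split, and every extension of $\K$ is split by the extension
theorem for places. If $L/K$ is split and $F$ is a field, then
$\Frac(L\otimes F)$ is split over $\Frac(K\otimes F)$. Indeed, if
$\mathfrak{m}$ is the maximal ideal of $V$, then every nonzero element of
$L\otimes F$ is an element of $L$ times an element of $V\otimes F$ outside
the prime $\mathfrak{m}\otimes F$. So the localization at this prime is the
required valuation ring. In particular $\Frac(K\otimes F)$ is always split
over $K$. We call a point $\xi:A\to L$ \emph{admissible\/} if it is
injective and $L$ is a split extension of $\Frac\xi(A)$.

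A point $\Phi:A\to S((z))$ has the \emph{limit\/} $\f:A\to S$ if
$\Phi(A)\subseteq S[[z]]$ and $\Phi\equiv\f\pmod z$. A \emph{line\/} on $A$
is a point $\f:A\to L[t]$ whose value at $t=0$ is admissible. It is
\emph{smoothable\/} if it is the limit of a nonsingular point with values
in $L[t^{\pm1}]((z))$. Every nonsingular line is smoothable. Define
\[
\st(A)=\{a\in A\mid \f(a)\in L\text{ for every smoothable line }
\f:A\to L[t]\}.
\]
An affine domain $A$, or its spectrum, is \emph{stiff\/} if $\st(A)=A$,
that is, if every smoothable line is constant.

\begin{lemma}\label{L:facts}
Let $A$ and $B$ be domains.
\begin{enumerate}
\item[(a)] $\st(A)$ is algebraically closed in $A$, and
$\st(A)\subseteq\ak(A)$.
\item[(b)] $\st(A\otimes B)=\st(A)\otimes\st(B)$.
\item[(c)] Tori are stiff. A product of affine varieties is stiff if and
only if each factor is. If $A$ is stiff, $A'$ is affine,
$\trdeg B<\infty$, and $A\otimes B\cong A'\otimes B$, then $A'$ is stiff.
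\item[(d)] If $A$ is stiff and $\K'\supseteq\K$ is an algebraically closed
field, then $A\otimes\K'$ is stiff over $\K'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): Lines are injective and $L$ is algebraically closed in $L[t]$. An
additive group action $A\to A[t]$ extends to an automorphism of $A[t]$, so
by \eqref{E:ns} it gives a nonsingular line $A\to K[t]$.

(b): A smoothable line on $A\otimes B$ restricts to smoothable lines on $A$
and $B$. This gives the inclusion $\supseteq$. A smoothable line
$A\to L[t]$ extends to a smoothable line
$A\otimes B\to\Frac(L\otimes B)[t]$ which is constant on $B$. Writing
elements as $\sum a_i\otimes b_i$ with linearly independent $b_i$, we get
$\st(A\otimes B)\subseteq\st(A)\otimes B$. Now use symmetry.

(c): Units lie in $\st(A)$, so tori are stiff. The second claim follows
from (b). In the third, (b) gives
$\trdeg\st(A')=\trdeg\st(A)=\trdeg A'$, and (a) applies.

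(d): A smoothable line on $A\otimes\K'$ restricts to one on $A$.
\end{proof}

\begin{lemma}\label{L:examples}
An affine domain satisfying (1), (2), or (3) of the introduction is stiff.
\end{lemma}

\begin{proof}
Suppose $\f:A\to L[t]$ is a nonconstant line which is the limit of a
nonsingular $\Phi:A\to L[t^{\pm1}]((z))$. Regard $K$ as a subfield of $L$,
so that $\f(a)\equiv a\pmod t$.

(1): Let $v$ be a valuation of $L$ over $K$ with residue field $K$. Write
$\f(g_j)=g_j+\sum_{i\geq1}c_{ij}t^i$ for generators $g_j$ of $A$. We may
assume that there is $s\in L$ with $v(s)=\min v(c_{ij})/i$. Indeed, if
$\ell$ is prime and $v(c)$ is not divisible by $\ell$, then adjoining
$c^{1/\ell}$ does not change the residue field, and we can repeat this.
Replace $t$ by $t/s$ and pass to residues. This gives a nonconstant
$A\to K[t]$ which is the inclusion modulo $t$. Replacing $t$ by $at$ for a
suitable nonzero $a\in A$ clears denominators and contradicts (1).

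(2): Let $\omega\neq0$ be an $m$-canonical form on $X_{\reg}$ with
logarithmic poles on a smooth normal crossings completion. Extend a basis
$\partial_1,\ldots,\partial_n$ of the derivations of $K$ to $L$, and let it
act on coefficients. Let $h_i(\f)\in L(t)$ be the value of $\f^*\omega$ on
the $n$-tuple obtained from $(\partial_1,\ldots,\partial_n)$ by replacing
$\partial_i$ with $d/dt$. Define $h_i(\Phi)$ in the same way. It lies in
$L[t^{\pm1}]((z))$ because $\Phi$ is nonsingular. Since $\f$ is injective,
$\Phi$ is also a point of $X_{\reg}$ with values in $L(t)[[z]]$. So
$h_i(\f)$ is the constant term of $h_i(\Phi)$, and lies in $L[t^{\pm1}]$.
It is regular at $t=0$, which $\f$ sends into $X_{\reg}$. The derivations
$\partial_j$ and $t\,d/dt$ are logarithmic at $t=\infty$, so $t^mh_i(\f)$
is regular there. Hence $h_i(\f)=0$ for all $i$. But
$\f^*\omega(\partial_1,\ldots,\partial_n)\neq0$, as we see at $t=0$. By
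Cramer's rule $d\f/dt=0$, a contradiction.

(3): The normalization of $X$ is dominated over $L$ by $\mathbf{A}^1$, so
it has genus 0 and one point at infinity. Write it as $\Spec\K[y]$. As
in~\cite{CML}, consider a generator $g\in A$ of the conductor, as an ideal
of $\K[y]$. It is nonconstant and vanishes only at singular points of $X$.
So $\Phi(g)$ is a unit, and its lowest coefficient $\f(g)$ is a unit of
$L[t^{\pm1}]$. As $\f(g)$ has a nonzero constant term, it lies in $L$.
Since $A$ is algebraic over $\K[g]$, the line $\f$ is constant.
\end{proof}

The next lemma is the form in which stiffness will mostly be used. Its
proof is an algebraic version of Brody's rescaling argument.

\begin{lemma}\label{L:limit}
Let $A$ be stiff, let $\xi:A\to L$ be admissible, and let $\Phi$ be a
nonsingular point.
\begin{enumerate}
\item[(a)] If $\Phi:A\to L[t]((z))$ and $\Phi|_{t=0}$ has the limit $\xi$,
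then $\Phi$ has the limit $\xi$.
\item[(b)] If $\Phi:A\to L[[u]]((z))$ and $\Phi|_{u=0}=\xi$, then $\Phi$
has a limit.
\item[(c)] If $\Phi:A\to L[[u]]\otimes S$ for a domain $S$, and
$\Phi|_{u=0}=\xi$, then $\Phi(A)\subseteq L[[u]]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): Fix finitely many generators of $A$. Their images contain finitely
many monomials $t^iz^j$ with $j<0$, and all of these have $i>0$. If there
are any, let $p/q$ be the maximum of $-j/i$, and substitute
$t\mapsto tz^p$, $z\mapsto z^q$. The resulting point has a nonconstant line
as its limit, contrary to stiffness. So $\Phi$ has a limit. It is a
smoothable line, hence constant.

(b): If $\Phi$ involves a negative power of $z$, then it still does after
the substitution $u\mapsto tz$, $z\mapsto z^N$ with $N$ large. This
contradicts (a).

(c): We may assume $S$ affine, since the relation $1\in(\Phi(J))$ involves
finitely many elements of $S$. Write $\Phi(a)=\sum p_i\otimes s_i$ with the
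$p_i$ linearly independent over $\K$. If $s_1\notin\K$, choose a curve in
$\Spec S$ on which $s_1$ is nonconstant and expand at a pole of $s_1$. The
resulting homomorphism $S\to\K((z))$ gives a contradiction to (b).
\end{proof}

We will apply (b) and (c) to Laurent polynomials in a variable $\lambda$ by
putting $\lambda=1+u$. Recall that $\Gm$-actions on $X$ are the same as
$\Z$-gradings of $A$. For rigid varieties in characteristic 0, the first
assertion below is due to I.~Arzhantsev and S.~Gaifullin~\cite{AG}.

\begin{lemma}\label{L:grading}
A stiff domain $A$ has a unique finest grading
$A=\bigoplus_{\gamma\in\Lambda}A_\gamma$. Here $\Lambda$ is a lattice
generated by the degrees which occur, and every $\Z$-grading of $A$ is
induced by a linear form on $\Lambda$. The finest grading of a tensor
product of stiff domains is the product of their finest gradings.
\end{lemma}

\begin{proof}
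Let $f_\lambda$ and $g_\nu$ be two $\Gm$-actions. The point
$g_\nu f_\lambda g_\nu^{-1}(\eta)$ is nonsingular and equals $\eta$ at
$\lambda=1$. By Lemma~\ref{L:limit}(c) it does not depend on $\nu$. So the
actions commute, and finitely many $\Z$-gradings have a common refinement.
The lattice generated by its degrees has rank at most $\trdeg A$, and a
refinement of maximal rank is the finest grading. Given a $\Gm$-action on a
product $X\times X'$ of stiff varieties, Lemma~\ref{L:limit}(c) with
$S=\K(X')$ shows that its first component does not depend on $x'$. Likewise
its second component does not depend on $x$.
\end{proof}

We call $T=\Spec\K[\Lambda]$ \emph{the torus of $X$}. It acts faithfully,
hence freely on a dense open set. Units of $A$ are homogeneous, and their
degrees form a subgroup $E\subseteq\Lambda$. For a product of stiff
varieties this subgroup is the direct sum of those of the factors, as one
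sees by restricting a unit to the fibers.

\section{The main result and corollaries}

For a $\Z$-graded ring $A$ and $d\geq1$, let
$A^{(d)}=\bigoplus_{i\in\Z}A_{di}$ be the $d$-th Veronese subring. For an
affine domain $A$, let $e(A)\geq0$ be the greatest common divisor of the
degrees of all units in all $\Z$-gradings of $A$. Thus $e(A)=0$ means that
every $\Gm$-action fixes every unit. For stiff $A$ it means that $E=0$.

\begin{theorem}
Let $A$ be a stiff affine domain and let $e=e(A)$.
\begin{enumerate}
\item[(a)] There is a $\Z$-grading of $A$ such that the following are
equivalent for every affine domain $A'$.
\begin{enumerate}
\item[(i)] $A\otimes B\cong A'\otimes B$ for some domain $B$ with
$\trdeg B<\infty$.
\item[(ii)] $A[x^{\pm1}]\cong A'[x^{\pm1}]$.
\item[(iii)] $A^{\otimes n}\cong A'^{\otimes n}$ for some $n\geq1$.
\item[(iv)] $A'\cong A^{(d)}$ for some $d\geq1$ with $\gcd(d,e)=1$.
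\end{enumerate}
Up to isomorphism, $A^{(d)}$ depends only on $\pm d$ modulo $e$. So there
are finitely many such $A'$, and $A'\cong A$ if $e\in\{0,1,2,3,4,6\}$.
\item[(b)] If $B_1$ and $B_2$ are affine domains with
$A\otimes B_1\cong A\otimes B_2$, then $B_1[x^{\pm1}]\cong B_2[x^{\pm1}]$.
We have $B_1\cong B_2$ for all such pairs if and only if $e=0$.
\item[(c)] If $e=0$, then $A$ is a tensor product of tensor indecomposable
algebras, which are unique up to order and isomorphism.
\end{enumerate}
\end{theorem}

The theorem of the introduction is contained in (a) and (b). We first
deduce the answer to the question of~\cite{CML}.

\begin{corollary}\label{C:curves}
Let $A$ and $A'$ be affine domains of transcendence degree 1. If
$A\otimes B\cong A'\otimes B$ for a domain $B$ of finite transcendence
degree, then $A\cong A'$. Moreover, $A$ can be cancelled from all tensor
products with affine domains if and only if it is isomorphic to neither
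$\K[x]$ nor $\K[x^{\pm1}]$.
\end{corollary}

\begin{proof}
Suppose $A$ has a $\Z$-grading with a unit of nonzero degree. Then
$A_0=\K$, so every nonzero homogeneous element is a unit and
$A\cong\K[x^{\pm1}]$. Thus $e(A)=1$ for this ring and $e(A)=0$ for all
others. If $A$ and $A'$ are not both polynomial rings, then one of them is
stiff, and part (a) applies. The last claim follows from part (b) and the
failure of cancellation for $\K[x]$~\cite{Dan,Gupta}.
\end{proof}

In geometric terms, the second factor need not be affine, reduced, or
irreducible.

\begin{corollary}\label{C:geom}
Let $X$ be a stiff affine variety, for instance one which is not
$\mathbf{A}^1$-uniruled or, in characteristic 0, has
$\bar\kappa(X_{\reg})\geq0$. Suppose that $X\times Z\cong X'\times Z$ for
an affine variety $X'$ and a nonempty scheme $Z$ of finite type. Then
$X\times\Gm\cong X'\times\Gm$. If $X$ has only constant units, or has no
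nontrivial $\Gm$-action, then $X\cong X'$.
\end{corollary}

\begin{proof}
Let $Z_1,\ldots,Z_n$ be the reduced irreducible components of $Z$. Then
$X\times Z_i\cong X'\times Z_{\sigma(i)}$ for a permutation $\sigma$. Take
global functions and tensor over all $i$. This gives
$A^{\otimes n}\otimes B\cong A'^{\otimes n}\otimes B$, where
$B=\bigotimes\mathcal{O}(Z_i)$ is a domain of finite transcendence degree.
By part (a) for $A^{\otimes n}$, we have
$A^{\otimes nm}\cong A'^{\otimes nm}$ for some $m$. Now apply part (a)
to~$A$.
\end{proof}

\begin{remarks}
(1) Some finiteness condition on $B$ is necessary. For any $A$ and $A'$,
the tensor product $B$ of countably many copies of $A\otimes A'$ satisfies
$A\otimes B\cong A'\otimes B$.\\
(2) Stiff domains are rigid by Lemma~\ref{L:facts}(a), but part (a) of the
theorem is false for rigid domains. Dubouloz~\cite{Drigid} constructed
nonisomorphic rigid surfaces with isomorphic $\mathbf{A}^2$-cylinders. They
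are complements of irreducible curves in smooth cubic surfaces, so their
units are constant. For such rings an isomorphism as in (ii) would send $x$
to $cx^{\pm1}$ and induce $A\cong A'$. We do not know whether (b) and (c)
hold for all rigid domains.\\
(3) Nontrivial Veronese subrings do occur in (iv). The complex surfaces
$t(x^2+y^5)=1$ and $t^3(x^2+y^5)=1$ have $\bar\kappa=1$ and satisfy (ii),
but are not isomorphic~\cite{Dtori,DP}. The implications from (iv) to (ii)
and (iii) are essentially the constructions of~\cite{DP}. What is new in
(a) is that (i) and (iii) imply (iv).
\end{remarks}

\section{Proof of the main result}

By a \emph{space\/} we mean the spectrum of a domain which has a
$\K$-point. In the first two lemmas $X=\Spec A$ is stiff with torus $T$,
and
\[
W=X\times Y=U\times V
\]
are two decompositions of a space $W$ into spaces. Let $Y=\Spec B$ and let
$p:W\to X$ be the projection. For points $w=(u,v)$ and $w'=(u',v')$ put
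$w*w'=(u,v')$. Encoding a product by such an operation is a device from
universal algebra~\cite{CJT}. We have
\begin{equation}\label{E:band}
w*w=w,\qquad (w_1*w_2)*(w_3*w_4)=w_1*w_4,
\end{equation}
and $*$ preserves nonsingular points by \eqref{E:ns}. Define morphisms
$\psi$ and $\chi$, with values in $X$ and $Y$, by
\[
(x,y)*(x,y')=\bigl(\psi(x;y,y'),\,\chi(x;y,y')\bigr).
\]

\begin{lemma}\label{L:key}
There is a morphism $\tau:Y\times Y\to T$ with
$\psi(x;y,y')=\tau(y,y')\,x$.
\end{lemma}

\begin{proof}
Put
\[
\Theta(x',x'',x;y_1,y_2,y_3,y_4)
=p\bigl((x',\chi(x;y_1,y_2))*(x'',\chi(x;y_3,y_4))\bigr).
\]
From \eqref{E:band} we obtain $\psi(x;y,y)=x$, $\chi(x;y,y)=y$, and
\begin{align}
\Theta(x',x',x;y_1,y_2,y_1,y_2)&=x',\label{E:1}\\
\Theta(x',x',x;y_1,y_1,y_3,y_3)&=\psi(x';y_1,y_3),\label{E:2}\\
\Theta(\psi(x;y_1,y_2),\psi(x;y_3,y_4),x;y_1,y_2,y_3,y_4)
&=\psi(x;y_1,y_4).\label{E:3}
\end{align}

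Let $F=\Frac B$. Since $\Theta$ preserves nonsingular points, a power of
the ideal generated by $J\otimes J\otimes J$ in
$A^{\otimes3}\otimes F^{\otimes4}$ lies in the ideal generated by
$\Theta^*(J)$. This relation involves finitely many elements of $F$. So
there is an affine domain $B_1\subseteq F$ such that $\psi$ and $\Theta$
are defined for $y_i\in\Spec B_1$, satisfy the above identities there, and
take nonsingular values whenever their $X$-arguments are nonsingular.

Pull back $\psi$ and $\Theta$ along a morphism from a smooth affine curve
$C$ to $\Spec B_1$. Let $P$ be a point at infinity of $C$, and let $y(z)$
be the $\K((z))$-point of $C$ given by a local parameter at $P$.

\emph{Step 1: a limit at $P$.} The point
\[
x(\lambda,z)=\psi(\eta;y(\lambda z),y(z)):
A\to A[\lambda^{\pm1}]((z))\subseteq K[\lambda^{\pm1}]((z))
\]
is nonsingular over the larger ring, and equals $\eta$ at $\lambda=1$. By
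Lemma~\ref{L:limit}(b) it has a limit $A\to A[\lambda^{\pm1}]$. This is a
family $f_\lambda$ of endomorphisms of $X$ with $f_1=\mathrm{id}$. The next
two steps show that it is a $\Gm$-action.

\emph{Step 2: an auxiliary limit.} Let $\eta,\eta'$ be the two admissible
points given by the inclusions of $A$ in $L=\Frac(A\otimes A)$, and put
\[
\mathbf{y}=(y(\lambda\mu z),y(\mu z),y(\lambda z),y(z)),\qquad
h=\Theta(\eta',\eta',\eta;\mathbf{y}).
\]
The coefficients of $h$, as a series in $z$, lie in
$(A\otimes A)[\lambda^{\pm1},\mu^{\pm1}]$. We claim that $h$ has the limit
$f_\mu(\eta')$. By \eqref{E:1}, $h=\eta'$ at $\mu=1$. So $h$ has a limit
$\bar h$, by Lemma~\ref{L:limit}(b) over $L(\lambda)$.

Fix generators of $A$. The poles of their $\Theta^*$-images in each $y_i$
have bounded order. Hence there is an integer $c\geq0$ such that
$|m|\leq j+c$ whenever $\lambda^mz^j$ occurs in the $h$-image of a
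generator. Take $N>c+1$ and substitute $\lambda\mapsto z^{\pm1}$,
$z\mapsto z^N$ in $\mathbf{y}$. For either sign, $h$ becomes a nonsingular
point with values in $L[\mu^{\pm1}]((z))$ which equals $\eta'$ at $\mu=1$.
By Lemma~\ref{L:limit}(b) it has no negative powers of $z$. Now
$\lambda^mz^j$ has become $z^{Nj\pm m}$. This exponent is positive if
$j>0$, and is $\pm m$ if $j=0$. Therefore $\bar h$ does not involve
$\lambda$. Setting $\lambda=1$ and using \eqref{E:2} proves the claim.

\emph{Step 3: the group law.} Let $M=K(\lambda,\mu)$ and consider
\[
\Phi=\Theta\bigl(x(\lambda,t\mu z),\,x(\lambda,tz),\,\eta;\,
\mathbf{y}\bigr):A\to M[t]((z)).
\]
The first two arguments take values in $M[t][[z]]$, and modulo $z$ they
equal $f_\lambda(\eta):A\to M$. This point is injective since
$f_1=\mathrm{id}$. So these arguments are nonsingular, and hence so is
$\Phi$. Substituting $f_\lambda(\eta)$ for $\eta'$ in Step~2, we find that
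$\Phi|_{t=0}$ has the limit $\xi=f_\mu f_\lambda(\eta)$. A $K$-place of $M$
onto $K$ with $\lambda,\mu\mapsto1$ sends $\xi(a)$ to $a$, so $\xi$ is
admissible. By Lemma~\ref{L:limit}(a), $\Phi|_{t=1}$ also has the limit
$\xi$. But $\Phi|_{t=1}=x(\lambda\mu,z)$ by \eqref{E:3}. Thus
$f_\mu f_\lambda=f_{\lambda\mu}$. By Lemma~\ref{L:grading} there is a
linear form $\nu_P$ on $\Lambda$ with
$f_\lambda^*(a)=\lambda^{\nu_P(\gamma)}a$ for $a\in A_\gamma$.

\emph{Step 4: removing the poles.} Translate the point
$\psi(\eta;y(z_1),y(z_2))$ by the point of $T$ which multiplies $A_\gamma$
by $(z_2/z_1)^{\nu_P(\gamma)}$. The result $\Psi$ is nonsingular. Putting
$z_1=\lambda z$ and $z_2=z$ shows that
\[
\Psi(a)=a+\sum_{i+j>0}a_{ij}z_1^iz_2^j\qquad(a_{ij}\in A),
\]
with $i$ and $j$ bounded below. Suppose that terms with $i<0$ occur for
some of our generators. Let $r/s>1$ be the minimum of $-j/i$ over these
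terms, and substitute $z_1=z^r/t$, $z_2=z^s$. Then $z_1^iz_2^j$ becomes
$t^{-i}z^{ri+sj}$. For the terms of the sum, the exponent of $z$ is
positive if $i\geq0$ and nonnegative if $i<0$, and it is zero at least
once. So we have a nonsingular point with values in $K[t^{\pm1}]((z))$
whose limit is a nonconstant line. This contradicts stiffness. Hence
$i\geq0$ in all terms, and by symmetry $j\geq0$.

\emph{Step 5: conclusion.} Let $0\neq a\in A_\gamma$. Let
$M_1,M_2\subseteq\mathcal{O}(C)$ be the smallest subspaces with
$\psi^*(a)\in A\otimes M_1\otimes M_2$. By Step~4, at each point $P$ at
infinity the functions in $M_1$ have order at least $\nu_P(\gamma)$, and
those in $M_2$ have order at least $-\nu_P(\gamma)$. So $M_1M_2=\K$. It
follows that $\psi^*(a)=a\otimes g\otimes g^{-1}$, where $g$ has divisor
$\sum\nu_P(\gamma)P$; the first factor is $a$ because $\psi(x;y,y)=x$. In
particular $g\otimes g^{-1}$ depends only on $\gamma$.

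Any two closed points of $\Spec B_1$ lie in the image of some $C$. Hence
$\psi^*(a)=a\otimes c_\gamma$ for all $a\in A_\gamma$, where
$c_\gamma(y,y')c_\gamma(y',y)=1$. Since $\psi^*(a)$ lies in
$A\otimes B\otimes B$, the element $c_\gamma$ lies in $B\otimes B$ and is a
unit there. The map $\gamma\mapsto c_\gamma$ is multiplicative on the
degrees which occur, so it extends to $\Lambda$ and defines $\tau$.
\end{proof}

From now on we regard spaces as functors on the category of domains. If a
torus $T$ acts on $X$, let $X/T$ be the functor $S\mapsto X(S)/T(S)$; we do
not sheafify it. By Yoneda's lemma, every map from a space to $X/T$ is
induced by a morphism to $X$. If $X$ is stiff with torus $T$, we write
$\bar X=X/T$.

\begin{lemma}\label{L:split}
There is a decomposition of functors $\bar X=P\times Q$ such that the map
$q:W\to\bar X$ induced by $p$ is the product of maps $U\to P$ and $V\to Q$.
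\end{lemma}

\begin{proof}
Put $G=\tau(y,y')^{-1}p((x,y)*(x',y'))$, so that $G=x$ when $x'=x$. The
completion of $K\otimes A$ at the diagonal point is
$K[[u_1,\ldots,u_n]]$. Setting $u_i=c_iu$ embeds $A\otimes A$ in $L[[u]]$,
where $L=K(c_1,\ldots,c_n)$. Then $G$ becomes a nonsingular point with
values in $L[[u]]\otimes F\otimes F$ which equals $\eta$ at $u=0$. By
Lemma~\ref{L:limit}(c), $G$ does not depend on $y,y'$. Thus
\[
p((x,y)*(x',y'))=\tau(y,y')\,G(x,x').
\]
Apply this result to $W\times T=U\times(V\times T)$, identified with
$X\times(Y\times T)$ by $(x,y,t)\mapsto((tx,y),t)$. We find that
$p((tx,y)*(t'x',y'))$ depends, up to translation by $T$, only on $x$ and
$x'$. So $q(w*w')$ depends only on $q(w)$ and $q(w')$.

Since $Y$ has a $\K$-point, $q$ is surjective on $S$-points for every $S$.
Hence $*$ descends to an operation on $\bar X$ satisfying \eqref{E:band}.
Fix $o\in W(\K)$ and put $P=\bar X*q(o)$ and $Q=q(o)*\bar X$. By
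\eqref{E:band}, the map $b\mapsto(b*q(o),q(o)*b)$ is an isomorphism
$\bar X\to P\times Q$ with inverse $*$. The components of $q(w)$ are
$q(w*o)$ and $q(o*w)$, which depend only on $u$ and only on $v$,
respectively.
\end{proof}

To return from functors to varieties we use a version of Danielewski's
fiber product argument~\cite{Dan}.

\begin{lemma}\label{L:lift}
Let tori $T$ and $T'$ act faithfully on affine varieties $X$ and $X'$. If
$X/T\cong X'/T'$, then $X\times T'\cong X'\times T$. If both actions fix
all units, then every isomorphism $X/T\to X'/T'$ is induced by an
isomorphism $X\to X'$.
\end{lemma}

\begin{proof}
Let $f:X\to X'$ and $g:X'\to X$ induce the isomorphism and its inverse.
Consider the relations
\[
x'=t'f(x),\qquad g(x')=tx.
\]
For the universal point $(x,t')$ of $X\times T'$, the first relation
defines $x'$, and the second then has a solution $t$. This gives a morphism
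$X\times T'\to X'\times T$, and similarly we get a morphism in the opposite
direction. The composite sends $(x,t')$ to a point $(x,t'')$ with
$t''f(x)=t'f(x)$. The map $(x,t')\mapsto t'f(x)$ is onto $X'$, and $T'$
acts freely on a dense open set, so $t''=t'$. The other composite is the
identity for the same reason.

Finally, $gf(x)=\sigma(x)x$ for a morphism $\sigma:X\to T$. If all units
are $T$-invariant then so is $\sigma$, and $gf$ has the inverse
$x\mapsto\sigma(x)^{-1}x$. The same applies to $fg$.
\end{proof}

Call a functor \emph{trivial\/} if all its values are single points.
Surjectivity of a map of functors will mean surjectivity on $S$-points for
all domains $S$.

\begin{lemma}\label{L:bound}
Let $X_1,\ldots,X_n$ be stiff, with each $\bar X_i$ nontrivial. If a space
$Z=\Spec B$ maps surjectively to $\prod\bar X_i$, then $n\leq\trdeg B$.
\end{lemma}

\begin{proof}
Each $\mathcal{O}(X_i)$ contains a nonzero homogeneous nonunit $a_i$.
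Otherwise its part of degree 0 would be a subfield, hence $\K$, and $X_i$
would be its own torus. Let $g_i:Z\to X_i$ induce the given maps. By
surjectivity there is a morphism $s:\prod X_i\to Z$ such that each $g_is$
is the $i$-th projection translated by a point of the torus. So
$s^*g_i^*(a_i)=u_ia_i$ for some units $u_i$. The common zero set of these
$n$ functions is nonempty of codimension $n$. Hence they are algebraically
independent, and so are the $g_i^*(a_i)\in B$.
\end{proof}

Call $\bar X$ \emph{prime\/} if it is nontrivial and is not a product of
two nontrivial functors. We write $e(X)$ for $e(\mathcal{O}(X))$.

\begin{lemma}\label{L:factor}
Let $X$ be stiff. There are stiff varieties $X_1,\ldots,X_n$, with each
$\bar X_i$ prime, such that $\bar X\cong\prod\bar X_i$ and
$X\times T'\cong\prod X_i\times T$ for some torus $T'$. If $e(X)=0$, we can
arrange that $e(X_i)=0$ and $X\cong\prod X_i$.
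\end{lemma}

\begin{proof}
Suppose $\bar X=P_1\times P_2$. Choose $o\in X(\K)$ with trivial stabilizer
scheme, and let $(o_1,o_2)$ be its class. Let $g_1,g_2:X\to X$ induce the
retractions of $\bar X$ onto $P_1\times o_2$ and $o_1\times P_2$. Define
\[
X_1=\{(x,t)\in X\times T\mid g_2(x)=to\},
\]
with its reduced structure. For a domain $S$, the coordinate $t$ of an
$S$-point is determined by $x$. So $X_1(S)$ is the inverse image of
$P_1(S)\times o_2$ in $X(S)$. The map $(t,x)\mapsto tg_1(x)$ from
$T\times X$ to $X_1$ is surjective, so $X_1$ is an affine variety. The
torus $T$ acts on it, faithfully because $o\in X_1$, and $X_1/T=P_1$.
Define $X_2$ likewise. Lemma~\ref{L:lift} gives
$X\times T^2\cong X_1\times X_2\times T$. Hence $X_1$ and $X_2$ are stiff.
By Lemma~\ref{L:grading} the dimensions of their tori add up to $2\dim T$.
Both tori contain $T$, so both equal $T$, and $P_i=\bar X_i$.

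By Lemma~\ref{L:bound}, repeated splitting ends with a product of primes,
and Lemma~\ref{L:lift} gives $X\times T'\cong\prod X_i\times T$.

The group $\Lambda/E$ is additive in products and vanishes for tori. So if
$E=0$, then each $\Lambda_i/E_i$ is free, and
$\Lambda_i=\Lambda_i'\oplus E_i$. Choosing units whose degrees form a basis
of $E_i$, we get a graded isomorphism
$\mathcal{O}(X_i)\cong\mathcal{O}(X_i')\otimes\K[E_i]$, where
$\mathcal{O}(X_i')$ is the part with degrees in $\Lambda_i'$. Then $X_i'$
is stiff, $\bar X_i'\cong\bar X_i$, and $e(X_i')=0$. The last assertion of
Lemma~\ref{L:lift} gives $X\cong\prod X_i'$.
\end{proof}

We can now count prime factors in an arbitrary space $Z$. A \emph{prime
quotient\/} of $Z$ is a map $q:Z\to P$ such that, for some space $V$, the
composite $Z\times V\to P$ has the form
\[
Z\times V\cong X\times Y\to X\to\bar X\cong P,
\]
with $X$ stiff and $\bar X$ prime. Such a map is surjective. We identify
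two prime quotients if they differ by an isomorphism of the targets, or
equivalently if each factors through the other. Let $\PQ(Z)$ be the set of
prime quotients, and let $m_P(Z)$ be the number of those with target
isomorphic to $P$.

\begin{lemma}\label{L:count}
Let $Z=\Spec B$ and $Z'$ be spaces, and let $X$ be stiff.
\begin{enumerate}
\item[(a)] $\PQ(Z\times Z')$ is the disjoint union of $\PQ(Z)$ and
$\PQ(Z')$.
\item[(b)] A prime quotient of $Z$ is invariant under every torus action on
$Z$. In particular a torus has no prime quotients.
\item[(c)] If $\bar X$ is prime, then $q_X:X\to\bar X$ is the only prime
quotient of $X$.
\item[(d)] $\PQ(Z)$ has at most $\trdeg B$ elements, if this number is
finite.
\item[(e)] $\bar X\cong\prod_PP^{m_P(X)}$, the product being over
isomorphism classes of primes.
\end{enumerate}
\end{lemma}

\begin{proof}
(a): A prime quotient of a factor gives one of the product. Conversely, let
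$q\in\PQ(Z\times Z')$, and apply Lemma~\ref{L:split} to
$X\times Y=Z\times(Z'\times V)$. Since $\bar X$ is prime, $q$ depends only
on $Z$ or only on $Z'$. It is then a prime quotient of that factor. Both
cannot happen, because $q$ is surjective and its target is nontrivial.

(b): If a torus $T$ acts on $Z$, then $(z,t)\mapsto(tz,t)$ is an
automorphism of $Z\times T$. So $q(tz)$ is a prime quotient of $Z\times T$.
By (a) it depends only on $z$ or only on $t$. Setting $t=1$ excludes the
second case and gives $q(tz)=q(z)$.

(c): Let $q\in\PQ(X)$, so that $q=q_{X'}$ on some
$X\times V\cong X'\times Y$. By (b), $q$ factors through $q_X$. By (a),
$q_X$ is a prime quotient of $X'$ or of $Y$. In the second case $q_{X'}$
would depend only on $Y$, which is impossible. So $q_X\in\PQ(X')$, and by
(b) it factors through $q_{X'}=q$.

(d): By Lemma~\ref{L:bound} it is enough to show that distinct prime
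quotients $q_1,\ldots,q_n$ of any space are jointly surjective. Write
$q_1=q_{X_1}$ on $Z\times V\cong X_1\times Y$. By (a) and (c),
$q_2,\ldots,q_n$ are distinct prime quotients of $Y$. By induction they are
jointly surjective on $Y$, and the claim follows.

(e): Apply (a), (b), and (c) to the isomorphism
$X\times T'\cong\prod X_i\times T$ of Lemma~\ref{L:factor}.
\end{proof}

\begin{lemma}\label{L:cancel}
Let $X$ be stiff with $\bar X$ prime, and let $Y,Y'$ be affine varieties
with $X\times Y\cong X\times Y'$. Then $Y\times T^2\cong Y'\times T^2$. If
$e(X)=0$, then $Y\cong Y'$.
\end{lemma}

\begin{proof}
Write $W=X\times Y=X'\times Y'$, where $X'$ is a copy of $X$, and let
$q,q'\in\PQ(W)$ be the maps to $\bar X$ and $\bar X'$. All fibers below are
taken through one $\K$-point of $W$ whose coordinates in $X$ and $X'$ have
trivial stabilizer schemes. The fibers of $q$ and $q'$, as functors, are
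$T\times Y$ and $T\times Y'$. If $q=q'$ in $\PQ(W)$, they coincide.
Otherwise $q\in\PQ(Y')$ and $q'\in\PQ(Y)$ by Lemma~\ref{L:count}. Let
$N'\subseteq Y'$ and $N\subseteq Y$ be the corresponding fibers. Computing
the fibers of $q$, of $q'$, and of $(q,q')$ in both decompositions, we get
\[
T\times Y\cong X'\times N',\qquad T\times Y'\cong X\times N,\qquad
T\times N\cong T\times N'.
\]
So $T^2\times Y\cong T^2\times Y'$ as functors, and hence as varieties.

Now let $e(X)=0$. If $g:W\to X$ is any morphism inducing $q$, then
$(g,\mathrm{pr}_Y):W\to X\times Y$ is an isomorphism. Indeed,
$g(x,y)=\sigma(x,y)x$, where $\sigma:W\to T$ is invariant under the action
of $T$ on $X$. In particular the fibers of $g$ are isomorphic to $Y$. The
same holds for $Y'$ and any $g':W\to X'$ inducing $q'$. If $q=q'$, then by
Lemma~\ref{L:lift} we can choose $g$ and $g'$ to differ by an isomorphism
$X\to X'$, and so $Y\cong Y'$. Otherwise choose $g$ to factor through $Y'$
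and $g'$ through $Y$, with fibers $N'\subseteq Y'$ and $N\subseteq Y$. The
computation above now gives $Y\cong X'\times N'$, $Y'\cong X\times N$, and
$N\cong N'$.
\end{proof}

It remains to deal with the tori. The following fact about abelian groups
is known; see~\cite{DG} for the finite case.

\begin{lemma}\label{L:basis}
Let $H=\bigoplus_{i=1}^r\Z/e_i\Z$, where $r\geq1$, $e_i\geq0$, and
$e_1\mid\cdots\mid e_r$. Let $h_1,\ldots,h_r$ be its standard generators.
For every surjection $\Z^r\to H$, some basis of $\Z^r$ maps to
$dh_1,h_2,\ldots,h_r$, where $d\geq1$ and $\gcd(d,e_1)=1$.
\end{lemma}

\begin{proof}
This is clear for $r=1$. Let $r\geq2$. By Euclid's algorithm there is a
basis whose images have last coordinates $(0,\ldots,0,c)$, with $c$ prime
to $e_r$. Modulo $e_r$ this row equals the primitive row
$(0,\ldots,0,e_r,c)$, so a further change of basis makes it
$(0,\ldots,0,1)$. Since $e_rH=0$, the first $r-1$ images now generate
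$\bigoplus_{i<r}\Z/e_i\Z$. Use them to make the last image $h_r$, and apply
induction.
\end{proof}

Let $R$ be a domain graded by a lattice $\Gamma$. For a homomorphism
$\alpha:\Z^n\to\Gamma$ put
\[
R_\alpha=\bigoplus_{m\in\Z^n}R_{\alpha(m)}x^m
\subseteq R[x_1^{\pm1},\ldots,x_n^{\pm1}].
\]
Up to isomorphism, $R_\alpha$ is unaffected by a change of basis of $\Z^n$.
It is also unaffected if we add the degree of a unit $u$ to the image of
the $i$-th basis vector, as the substitution $x_i\mapsto ux_i$ shows. With
these two rules we can assemble the proof of the theorem.

\begin{proof}[Proof of part (a)]
Choose a basis $\gamma_1,\ldots,\gamma_r$ of $\Lambda$ such that $E$ is
generated by the $e_i\gamma_i$, with $e_i\geq0$ and
$e_1\mid\cdots\mid e_r$. Then $e_1=e$. Grade $A$ by the coefficient of
$\gamma_1$, so that it has a unit of degree $e$. (If $r=0$, use the trivial
grading.) By the two rules, $A^{(d)}$ depends only on $\pm d$ modulo $e$.

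Assume (iv). Then
\[
A^{(d)}[x^{\pm1}]=A_{(d,0)}\cong A_{(d,e)}\cong A_{(1,0)}=A[x^{\pm1}],
\]
which is (ii), and (ii) implies (i). If $e=0$ then $d=1$. Otherwise choose
$n\geq1$ with $d^n\equiv1\pmod e$. The scalar matrix $dI$ is then congruent
modulo $e$ to an element of $\mathrm{SL}_n(\Z)$. So
$(A^{(d)})^{\otimes n}=(A^{\otimes n})_{dI}\cong A^{\otimes n}$, which is
(iii).

Now assume (iii), or assume (i) with $\Spec B$ having a $\K$-point. By
Lemma~\ref{L:facts}, $X'=\Spec A'$ is stiff, and $\dim X'=\dim X$. By
Lemma~\ref{L:count} the numbers $m_P$ are additive, and finite on all the
spaces involved. Hence $m_P(X)=m_P(X')$ for all $P$, and
$\bar X\cong\bar X'$. Lemma~\ref{L:lift} gives $X\times T'\cong X'\times T$,
so the lattice $\Lambda'$ of $X'$ also has rank $r$. If $r=0$ we are done.
Otherwise let $R$ be the coordinate ring of this product, with its finest
grading by
\[
\Gamma=\Lambda\oplus\Z^r=\Lambda'\oplus\Z^r.
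\]
Then $A$ and $A'$ are the parts of $R$ with degrees in $\Lambda$ and
$\Lambda'$. Both $\Lambda$ and $\Lambda'$ map onto the quotient of $\Gamma$
by the degrees of the units of $R$, and this quotient is $\Lambda/E$. By
Lemma~\ref{L:basis}, $\Lambda'$ has a basis congruent to
$d\gamma_1,\gamma_2,\ldots,\gamma_r$ modulo degrees of units, with
$\gcd(d,e)=1$. Therefore $A'\cong A^{(d)}$.

Finally assume (i) for a general $B$, and let $\K'$ be an algebraic closure
of $\Frac B$. Then $B\otimes\K'$ has a $\K'$-point and has finite
transcendence degree over $\K'$. By Lemma~\ref{L:facts}(d) and what we have
proved, (ii) holds over $\K'$. This isomorphism is defined over an affine
$\K$-subalgebra of $\K'$, so it specializes to give (ii) over $\K$. The
previous case, with $B=\K[x^{\pm1}]$, now gives (iv).
\end{proof}

\begin{proof}[Proof of part (b)]
Factor $X$ as in Lemma~\ref{L:factor}, and remove the $X_i$ one at a time
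by Lemma~\ref{L:cancel}. If $e=0$ we obtain $B_1\cong B_2$. In general we
obtain a ring $R=B_1[\Z^r]=B_2[\Z^r]$ for some $r\geq1$. Suppose $r\geq2$.
The two degree maps $\pi_i:R^*\to\Z^r$ are surjective with kernels $B_i^*$,
so both copies of $\Z^r$ map onto $H=R^*/B_1^*B_2^*$. By
Lemma~\ref{L:basis} they contain primitive vectors $v_1$ and $v_2$ with the
same image $h_r$. Hence there is a unit $u$ with $\pi_1(u)=v_1$ and
$\pi_2(u)=v_2$. Then $R/(u-1)\cong B_i[\Z^{r-1}]$ for both $i$. Repeating
this, we reach $r=1$.

Now let $e\neq0$, and give $A$ the grading used in part (a). Choose a prime
$\ell\geq5$ which does not divide $e$ and differs from $\ch\K$. Let $C$ be
the complement of a general point in a smooth projective curve of genus 2.
Then $C$ has no nontrivial automorphism, and it has a line bundle
$\mathcal{L}$ of order $\ell$. The ring
$B=\bigoplus_{i\in\Z}H^0(C,\mathcal{L}^i)$ is an affine domain with a unit
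of degree $\ell$. An isomorphism between the $\Gm$-bundles $\Spec B$ and
$\Spec B^{(2)}$, as varieties, would send fibers to fibers, since $C$ is
not rational. It would thus be an isomorphism over $C$, which forces
$\mathcal{L}^2\cong\mathcal{L}^{\pm1}$. So $B\ncong B^{(2)}$. On the other
hand, some $\alpha\in\mathrm{SL}_2(\Z)$ is congruent to the identity modulo
$e$ and to $\mathrm{diag}(2^{-1},2)$ modulo $\ell$. By the two rules,
\[
A\otimes B^{(2)}=(A\otimes B)_{\mathrm{diag}(1,2)}
\cong(A\otimes B)_\alpha\cong A\otimes B.\qedhere
\]
\end{proof}

\begin{proof}[Proof of part (c)]
A tensor factor of $A$ is both a subalgebra and a quotient of $A$. So it is
an affine domain, which is stiff and has $e=0$. A decomposition
$X\cong\prod X_i$ into indecomposable varieties of positive dimension
exists by induction on $\dim X$. In any such decomposition each $\bar X_i$
is prime, by Lemma~\ref{L:factor}. By Lemma~\ref{L:count}, exactly $m_P(X)$
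of them are isomorphic to $P$. By Lemma~\ref{L:lift}, $\bar X_i$ determines
$X_i$.
\end{proof}

\end{document}
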